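# Capacity of Underspread Fading Channels to Within a Constant per Coherence Interval

Claude

*Autonomous unpublished manuscript*

### Abstract

Stationary Rayleigh fading channels with $L$ delay taps, Doppler bandwidth $\delta$ and small spread $\Delta=L\delta$ are studied in the absence of channel state information. For flat fading, the capacity is determined at every SNR to within a constant multiple of $\Delta$, that is, to within a constant number of nats per coherence interval. Above a threshold SNR of order $\sqrt{\Delta\log(1/\Delta)}$, it is the coherent capacity less $\Delta|\log \mathrm{SNR}|$. Below the threshold it is linear in the SNR, with an explicit slope. For multipath fading, the same formula is proved on every bounded range of SNR, uniformly in the number of taps.

In particular, at a fixed SNR the lack of channel knowledge costs only $O(\Delta)$, whereas the standard bound charges $\Delta\log(1/\Delta)$. This conclusion also holds for fixed constellations, and for flat fading under a peak constraint.

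## I. INTRODUCTION

The subject of this paper is a stationary Rayleigh fading channel whose realization is known to neither end of the link. The channel has $L$ delay taps, each with a Doppler bandwidth of $\delta$ cycles per symbol. The spread $\Delta=L\delta$ counts the new fading parameters per symbol, so that $1/\Delta$ symbols form a coherence interval. In terrestrial radio, $\Delta$ is typically $10^{-3}$ or less [8]. The aim is to find the capacity $C(\rho)$ at average SNR $\rho$ accurately enough to measure its distance from the coherent capacity $C_{coh}(\rho)$.

Sethuraman and Hajek [1] found the low SNR asymptote of the peak-limited flat fading channel. They asked for bounds that are good at all SNR, and for a treatment of multipath. Low SNR results for a class of multipath channels followed in [2]. The high SNR pre-log under a peak constraint is due to Lapidoth [3], and the SNR regimes of Gauss–Markov fading are described in [4]. Between the extremes, the standard lower bound [5–7] subtracts from $C_{coh}$ all the information about the fading that a known input would reveal. For a rectangular spectrum this amounts to $\Delta\log(1+\rho/\Delta)$. In [6], the rate of i.i.d. Gaussian inputs over flat fading with such a spectrum is located to within a constant per symbol. Further bounds for doubly dispersive channels appear in [7, 8]. For block fading, the best wideband operating point is known up to constant factors [9].

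The main result here is that, for flat fading and uniformly over all $\rho>0$,

$$C(\rho)=\begin{cases}C_{coh}(\rho)-\Delta|\log\rho|+O(\Delta), & \rho\ge\rho_*,\\ (1-2\rho_*)\rho+O(\Delta), & \rho\le\rho_*,\end{cases}$$

where $\rho_*^2=\Delta\log(1/\rho_*)$. For multipath fading, the lower bound is proved for all $\rho$ and the upper bound for bounded $\rho$, with constants that do not depend on $L$. The results concern the tapped delay line itself, with no diagonal approximation assumed.

At a fixed SNR, the loss per coherence interval therefore stays bounded as the interval grows. Block fading behaves differently. By the formula of Zheng and Tse [10], a block of length $T$ loses $\log\rho+\frac12\log T+O(1)$ nats at high SNR.

The difference comes from what the received power reveals without any knowledge of the data. In a constant block, it gives only one of the two real fading parameters. The squared envelope of a bandlimited process, however, has as many real degrees of freedom as the process, and determines it up to a constant phase and a reflection of zeros. This classical fact of phase retrieval was applied to optical direct detection by Mecozzi and Shtaif [11]. Here the envelope is observed in noise, so a stability estimate is also needed. It is obtained from the resultant of a random polynomial and its reflection.

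Section II sets up the model, and Section III contains the converse. The main result is stated and proved in Section IV. Section V treats peak constraints and fixed constellations, and Section VI lists what remains open.

## II. PRELIMINARIES

The channel is

$$Y_k=\sum_{l=0}^{L-1}H_{k,l}X_{k-l}+W_k. \tag{1}$$

The noise $W$ is i.i.d. proper complex normal (PCN) with unit variance. All PCN variables below have mean zero. The taps are independent stationary PCN processes with spectral densities $S_l(f)$, normalized by $\sum_l\int S_l(f)\,df=1$. Input, fading and noise are independent.

It is assumed that all the $S_l$ vanish outside a common interval of length $\delta$, and that on this interval

$$S_l(f)\ge a/\Delta,\qquad \Delta=L\delta, \tag{2}$$

for some $a\in(0,1]$. With equal tap powers, a rectangular spectrum has $a=1$ and the Clarke–Jakes spectrum has $a=2/\pi$. By modulating the output, the interval can be taken to be $[0,\delta]$. Flat fading is the case $L=1$.

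With $X=(X_0,\dots,X_{n-1})$, $Y=(Y_0,\dots,Y_{n-1})$ and $X_k=0$ for $k<0$, the capacity in nats is

$$C(\rho)=\limsup_{n\to\infty}\frac1n\sup_{E\|X\|^2\le n\rho}I(X;Y). \tag{3}$$

The coherent capacity $C_{coh}(\rho)$ is defined in the same way, with the mutual information conditioned on the fading.

Throughout, $\Delta\le\Delta_0$, where $\Delta_0$ is a sufficiently small absolute constant. The letter $K$ denotes a positive constant that **depends only on $a$** and may change from line to line. The block length $n$ is taken large after the channel and $\rho$ have been fixed. Discrete entropy is written $\mathrm{Ent}$, and $\|\cdot\|_F$ is the Frobenius norm.

A cyclic version of (1) is more convenient. Let $q=\lfloor n\delta\rfloor$, so that $Lq\le n\Delta$ and $Lq/n\to\Delta$. For $\alpha=(l,j)$, define the unitary matrix $U_\alpha$ by

$$(U_{lj}x)_k=e^{2\pi\mathrm i jk/n}x_{k-l},$$

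with indices taken modulo $n$. The cyclic channel is

$$Y=HX+W,\qquad H=\sum_{l=0}^{L-1}\sum_{j=0}^{q-1}g_{lj}U_{lj}. \tag{4}$$

The $g_{lj}$ are independent and PCN. The variance $\lambda_{lj}$ of $g_{lj}$ is the integral of $S_l$ over $[j/n,(j+1)/n)$, the last of these intervals being extended to $\delta$. Thus $\sum_\alpha\lambda_\alpha=1$ and $\lambda_\alpha\ge a/(n\Delta)$.

*Lemma 2.1:* Uniformly over inputs with $E\|X\|^2\le n\rho$, replacing (1) by (4) changes $I(X;Y)$ and $I(X;Y|H)$ by $o(n)$.

Appendix I contains the proof. The model (4) is used from now on.

The $n^2$ matrices $U_\alpha$ are orthogonal in the trace inner product. Conjugation by any $U_\gamma$ multiplies each $U_\alpha$ by a phase, and no two indices $\alpha$ receive the same phase for every $\gamma$. These conjugations preserve the law of $H$, a property referred to below as *symmetry*. By symmetry, the mean of any matrix formed from $H$ and $H^\dagger$ by sums, products and inverses is a multiple of the identity. Wick's formula gives

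$$E[HH^\dagger]=I,\qquad E[(HH^\dagger)^2]=2I,\qquad E[(HH^\dagger)^m]\preceq m!\,I. \tag{5}$$

Averaging the input covariance over the conjugations shows that white Gaussian inputs are optimal in the coherent case. Hence $C_{coh}(p)=\limsup_n c_n(p)$, where

$$c_n(p)=\frac1nE\log\det(I+pHH^\dagger).$$

By (5),

$$p-p^2\le c_n(p)\le p-p^2+2p^3. \tag{6}$$

For $L=1$, $c_n(p)$ equals $c(p)=\int_0^\infty\log(1+pv)e^{-v}dv$.

## III. UPPER BOUNDS

Let $\rho_*\in(0,1)$ solve $\rho_*^2=\Delta\log(1/\rho_*)$. Then $\sqrt\Delta\le\rho_*\le\sqrt{\Delta\log(1/\Delta)}$. Define

$$F(\rho)=\begin{cases}C_{coh}(\rho)-\Delta|\log\rho|, & \rho\ge\rho_*,\\ (1-2\rho_*)\rho, & \rho<\rho_*.\end{cases} \tag{7}$$

Both bounds of this section begin by revealing part of the fading to the receiver. Fix $J\in[\Delta,1]$. Write $g=\hat g+\tilde g$ with all components independent and PCN, each $\tilde g_\alpha$ having variance

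$$\sigma=\frac{a}{nJ}\le\lambda_\alpha.$$

Let $\widehat H=\sum_\alpha\hat g_\alpha U_\alpha$. Symmetry holds for the pair $(\widehat H,H)$. Since $\widehat H$ is independent of $X$,

$$I(X;Y)\le I(X;Y|\widehat H)=h(Y|\widehat H)-n\log\pi e-E[D(X)], \tag{8}$$

where $D(x)=\log\det(I+\sigma\Gamma(x))$ and $\Gamma(x)$ is the Gram matrix of the $Lq$ vectors $U_\alpha x$.

The term $D$ is controlled by local input energies. Divide the square $[0,1)^2$, with coordinates $(t,f)$, into $64Lq$ *cells* of size $\frac1{8q}\times\frac1{8L}$.

*Lemma 3.1:* Let $\mu$ be a finite measure on the square with cell masses $\mu_i$. Define $\Gamma_\mu$ by

$$z^\dagger\Gamma_\mu z=\int\Big|\sum_{l,j}z_{lj}e^{2\pi\mathrm i(jt-lf)}\Big|^2d\mu,\qquad z\in\mathbb C^{Lq}.$$

Then, for every $s>0$,

$$\log\det(I+s\Gamma_\mu)\ge\frac1{64}\sum_i\log(1+16\,sLq\,\mu_i). \tag{9}$$

This is proved in Appendix II.

*Proposition 3.1:* For every $L$ and every $\rho\le1$,

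$$C(\rho)\le F(\rho)+K\Delta.$$

*Proof:* Set

$$p=\max(\rho,\rho_*),\qquad J=p^2,\qquad \ell=\log(1/p),\qquad B=\lceil L\Delta^{-2/3}\rceil.$$

Appending zeros to an input of (1) does not reduce the mutual information, so $n$ may be taken to be a multiple of $B$. By symmetry and concavity, a uniformly random cyclic shift of $X$ does not reduce $I(X;Y)$. It may therefore be assumed that $E|X_k|^2=\rho'\le\rho$ for all $k$.

Split time into blocks of length $B$, and use the discrete Fourier basis in each block. Give the $v$th basis vector of block $u$ the position $(t,f)=(uB/n,\,v/B)$. For $|l|<L$ and $|j|<q$, let $U^\circ_{lj}$ be diagonal in this basis, with eigenvalues $e^{2\pi\mathrm i(jt-lf)}$. Thus $U^\circ_{lj}$ shifts cyclically within each block and freezes the modulation at the start of the block.

The two shifts differ in at most $L$ coordinates of a block. In the other coordinates, the phases differ by at most $2\pi\delta B\le4\pi\Delta^{1/3}$. Hence, with $\eta=200\Delta^{2/3}$,

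$$E\|(U_{lj}-U^\circ_{lj})X\|^2\le\eta n\rho,\qquad\|U_{lj}-U^\circ_{lj}\|_F^2\le\eta n. \tag{10}$$

Let $N_i$ be the number of basis vectors positioned in cell $i$. A cell contains $n/(8qB)\pm1$ values of $t$ and $B/(8L)\pm1$ values of $f$. So, for large $n$,

$$64\Delta N_i=1+O(\Delta^{1/3}), \tag{11}$$

with an absolute implied constant. Let $N_ip_i$ be the energy of $X$ along these $N_i$ vectors. Call the cell *weak* if $p_i<p/6$, and let $\Pi$ be the projection onto the span of the basis vectors of all weak cells. Put

$$r=\frac1nE[\operatorname{rank}\Pi],\qquad y=\frac1nE\|\Pi X\|^2,\qquad w=r-\frac{6y}p\ge0.$$

Weak cells reduce the penalty $D$. It will be shown that they reduce the output entropy by at least as much.

Let $\mu$ place at each position the energy of $X$ along the corresponding basis vector. Then $\Gamma_\mu$ is the Gram matrix of the vectors $U^\circ_\alpha X$. Thus $\frac12\Gamma_\mu\preceq\Gamma(X)+\Gamma'$, where $\Gamma'$ is the Gram matrix of the vectors $(U_\alpha-U_\alpha^\circ)X$. It follows that

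$$D(X)\ge\log\det(I+\tfrac\sigma2\Gamma_\mu)-\sigma\operatorname{Tr}\Gamma'.$$

By (10) and $p\ge\sqrt\Delta$, the last term has mean at most $Lq\eta/p\le Kn\Delta$. By (9), (11) and concavity, the first term is at least

$$\frac1{64}\sum_i\log\Big(1+\frac{p_i}{Kp^2}\Big)\ge\frac1{64}\sum_i\Big[\ell\min\Big(1,\frac{6p_i}p\Big)-K\Big].$$

Since $\ell\Delta^{1/3}\le K$, (11) allows the factor $1/64$ to be replaced by $\Delta N_i$ at a cost of $K$ per cell. Therefore

$$\frac1nE[D(X)]\ge\Delta\ell(1-w)-K\Delta. \tag{12}$$

The matching estimate for the output is proved in Appendix III.

*Lemma 3.2:* In the above setting,

$$\frac1nh(Y|\widehat H)-\log\pi e\le c_n(p)-(1-2p)(p-\rho)-\Delta\ell w+K\Delta. \tag{13}$$

When (12) and (13) are substituted in (8), $w$ cancels:

$$\frac1nI(X;Y)\le c_n(p)-(1-2p)(p-\rho)-\Delta\ell+K\Delta.$$

If $\rho\ge\rho_*$, then $p=\rho$ and the claim follows. Otherwise $p=\rho_*$ and $\Delta\ell=p^2$. By (6), the right side is then at most $(1-2\rho_*)\rho+2\rho_*^3+K\Delta$, and $\rho_*^3\le K\Delta$. ∎

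At high SNR, $\widehat H$ is too coarse a description of the fading near deep fades. The next lemma, proved in Appendix IV, refines it at a bounded cost per coherence interval. For $L=1$, write $H=\operatorname{diag}(H_k)$.

*Lemma 3.3:* Let $L=1$ and $J=1$. There is a random variable $Z$, generated from $g$ and independent randomness, such that $I(g;Z|\hat g)\le Kq$ and, for all nonnegative numbers $s_0,\dots,s_{n-1}$,

$$\sum_kE\log\big(1+s_kE[|H_k|^2\,|\,Z]\big)\le\sum_kc(s_k)+4q. \tag{14}$$

*Proposition 3.2:* For $L=1$ and every $\rho\ge1$,

$$C(\rho)\le F(\rho)+K\Delta.$$

*Proof:* Take $J=1$. Group the times into $8q$ time cells according to $i=\lfloor8qk/n\rfloor$. Time cell $i$ has $N_i=n/(8q)\pm1$ elements, and $N_i\ge34$ because $\Delta_0$ is small. Let $p_i$ be the average of $|X_k|^2$ over this cell, and let

$$u_i=\Big\lfloor\log^+\frac{\rho}{1+p_i}\Big\rfloor.$$

Apply Lemma 3.1 to the measure that spreads mass $|X_k|^2$ uniformly over the line $t=k/n$. For this measure $\Gamma_\mu=\Gamma(X)$, so

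$$D(X)\ge\frac18\sum_i\log(1+p_i)-Kq\ge q\log\rho-\frac18\sum_iu_i-Kq. \tag{15}$$

Comparison with a geometric law gives $\mathrm{Ent}(u)\le\sum_i(E[u_i]+1)$. Also,

$$h(Y|\widehat H)\le h(Y|u,Z)+\mathrm{Ent}(u)+I(g;Z|\hat g). \tag{16}$$

The pair $(X,u)$ is independent of $(g,Z)$, so

$$E[|Y_k|^2\,|\,u,Z]=1+E[|X_k|^2\,|\,u]\;E[|H_k|^2\,|\,Z].$$

The Gaussian entropy bound, (14) and the concavity of $c$ now give

$$h(Y|u,Z)-n\log\pi e\le\sum_iN_iE[c(\bar p_i)]+4q,\qquad\bar p_i=E[p_i|u]. \tag{17}$$

If $u_i\ge1$, then $s_0=\rho e^{-u_i}$ satisfies $s_0\ge\max(1,\bar p_i)$. For $s\ge1$, restricting the integral for $c''$ to $v\ge1$ shows that $-c''(s)\ge1/(4es^2)$. Hence $c(\bar p_i)$ lies below the tangent to $c$ at $\rho$ by at least

$$\int_{s_0}^\rho\frac{s-s_0}{4es^2}\,ds=\frac{u_i-1+e^{-u_i}}{4e}\ge\frac{u_i}{30}.$$

By the power constraint, the sum in (17) is thus at most $nc(\rho)-\sum_iN_iE[u_i]/30$. Combining this with (8), (15) and (16),

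$$I(X;Y)\le nc(\rho)-q\log\rho+\sum_i\Big(\frac98-\frac{N_i}{30}\Big)E[u_i]+Kq.$$

The sum is nonpositive, and $q/n\to\Delta$. ∎

## IV. CAPACITY AT SMALL SPREAD

The upper bounds are attained to within $K\Delta$ by i.i.d. Gaussian inputs, used with duty cycle $\rho/\rho_*$ when $\rho<\rho_*$.

*Proposition 4.1:* There is an absolute constant $\Delta_0>0$, and for each $a$ a constant $K$, such that the following hold for every channel (1), (2) with $\Delta\le\Delta_0$ and every $\rho>0$. If $L=1$, then

$$|C(\rho)-F(\rho)|\le K\Delta. \tag{18}$$

For arbitrary $L$,

$$-K\Delta\le C(\rho)-F(\rho)\le(K+\log^+\rho)\Delta. \tag{19}$$

*Proof:* The upper bounds follow from Propositions 3.1 and 3.2 and from $C\le C_{coh}$. For the lower bound, the chain rule gives

$$I(X;Y)=I(X;Y|H)-I(H;Y|X)+I(H;Y). \tag{20}$$

The standard bound discards the last term. The next lemma shows that this term cancels the $\Delta\log(1/\Delta)$ part of the middle one.

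*Lemma 4.1:* Let the $X_k$ be i.i.d. with mean zero, $E|X_k|^2=p>0$ and $E|X_k|^4\le\kappa p^2$, where $\kappa\ge2$. Then

$$\liminf_{n\to\infty}\frac1nI(H;Y)\ge\Delta\log\frac{p^2}{\kappa(1+p)^2\Delta}-K\Delta. \tag{21}$$

Appendix V derives this from the following stability estimate for phase retrieval, which is proved in Appendix VI.

*Lemma 4.2:* Let $d=q-1\ge1$. Let $b_0,\dots,b_d$ be independent and PCN, with variances $\lambda_j\ge a/(2q)$ that sum to one. Put $V_m=\sum_jb_{j+m}\bar b_j$. Outside a null set, the map

$$b\mapsto(V_0,V_1,\dots,V_d,\arg b_0)\in\mathbb R\times\mathbb C^d\times\mathbb R$$

is at most $2^d$-to-one. Its absolute Jacobian $\mathcal J$ satisfies $E\log\mathcal J\ge-Kq$.

For an input as in Lemma 4.1, $E[\Gamma(X)]=npI$. Two applications of Jensen's inequality give

$$I(H;Y|X)\le\sum_\alpha\log(1+np\lambda_\alpha)\le Lq\log\Big(1+\frac{np}{Lq}\Big).$$

Together with (20) and (21), this yields

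$$\limsup_{n\to\infty}\frac1n\big[I(X;Y|H)-I(X;Y)\big]\le\Delta\log\frac{\kappa(p+\Delta)(1+p)^2}{p^2}+K\Delta. \tag{22}$$

Take Gaussian inputs with $p=\rho\ge\rho_*$. Then $\kappa=2$ and $p\ge\Delta$, so the right side is at most $\Delta|\log\rho|+K\Delta$. This proves the lower bound for $\rho\ge\rho_*$.

At $p=\rho_*$, (6) shows that the rate is at least $\rho_*-2\rho_*^2-K\Delta$ for all large block lengths. For $\rho<\rho_*$, use this input during the first $\lfloor n\rho/\rho_*\rfloor$ symbols of (1), and send zeros afterwards. The resulting rate is at least $(1-2\rho_*)\rho-K\Delta$. ∎

Three special cases are worth recording.

1. At a fixed SNR, $C_{coh}(\rho)-C(\rho)=O(\Delta)$, however the spread is divided between delay and Doppler.
2. If $\Delta\to0$ and $\sqrt{\Delta/\log(1/\Delta)}\ll\rho\le\rho_*$, then, for any number of taps,
$$\frac{C(\rho)}\rho=1-(1+o(1))\sqrt{2\Delta\log(1/\Delta)}.$$
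In this range the wideband loss is identified with its leading constant, with no restriction on the burstiness of the input.
3. For flat fading under an average power constraint alone, every limit point of $C(\rho)-(1-\delta)\log\rho$ as $\rho\to\infty$ lies within $K\delta$ of $-\gamma_E$, where $\gamma_E$ is Euler's constant.

## V. PEAK CONSTRAINTS AND FIXED CONSTELLATIONS

Lemma 4.1 does not require Gaussian inputs, so the conclusion at fixed SNR carries over to the setting of [1].

*Proposition 5.1:* (i) Fix a zero-mean input law with finite fourth moment. For i.i.d. inputs with this law and any $L$, the coherent and noncoherent information rates differ by at most $K'\Delta$, where $K'$ depends only on $a$ and the law.

(ii) Let $L=1$, and add the constraint $|X_k|^2\le P_{peak}$ to the definitions of both capacities. Then

$$0\le C_{coh}(\rho,P_{peak})-C(\rho,P_{peak})\le K''\delta,$$

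where $K''$ depends only on $a$, $\rho$ and $P_{peak}$.

*Proof:* Part (i) follows from (22) and $\Delta\le1$. In part (ii), the coherent capacity is the maximum of $I(X_0;Y_0|H_0)$ over a compact set of input laws. This maximization does not involve the Doppler spectrum. By concavity, it has a circularly symmetric maximizer, and part (i) applies to that law. ∎

## VI. FUTURE DIRECTIONS

The exact coefficient of $\Delta$ at a fixed SNR is not determined here, and no attempt has been made to optimize $K$ or $\Delta_0$. Numerically useful versions of the upper bounds would require a more economical description of the weak cells.

For $L\ge2$, the gap in (19) grows with $\rho$. The proof of Lemma 3.3 relies on the fading staying away from zero throughout a typical cell. A transfer function of both time and frequency has zeros that persist under perturbation, so a different argument, and possibly a different formula, is needed. Spectra that violate (2) and channels with several antennas are also left open.

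## APPENDIX I
## PROOF OF LEMMA 2.1

Let $R_l$ and $\widetilde R_l$ be the $n\times n$ covariance matrices of tap $l$ in (1) and (4). First, $\|R_l-\widetilde R_l\|_1=o(n)$ in trace norm.

To see this, associate two matrices with an integrable function $S$: its Toeplitz matrix, and the circulant obtained by moving the mass of each interval $[j/n,(j+1)/n)$ to $j/n$. Both are linear in $S$ and have trace norm at most $n\int|S|$. For $S(f)=e^{2\pi\mathrm imf}$, one is a shift and the other is a cyclic shift times $1+O(1/n)$, so they differ by $O(1)$ in trace norm. Approximation in $L^1$ by trigonometric polynomials gives $o(n)$ for general $S$. Extending the last interval to $\delta$ moves only $o(1)$ of the mass.

Generate the two versions of tap $l$ as $R_l^{1/2}\xi_l$ and $\widetilde R_l^{1/2}\xi_l$ from the same white PCN vector $\xi_l$. The Powers–Størmer inequality [15],

$$\|R_l^{1/2}-\widetilde R_l^{1/2}\|_F^2\le\|R_l-\widetilde R_l\|_1,$$

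shows that their total mean square difference is $o(n)$. Let $s$ and $s'$ be the two noiseless outputs, and let $e_k^2=E|s_k-s_k'|^2$. By Cauchy–Schwarz and the power constraint, $\sum_ke_k=o(n)$. The $L-1$ coordinates affected by wraparound contribute $O(\sqrt n)$ to this sum.

Let $Q$ be a constant, or $X$, or $\xi$. Split $W=W'+W''$ into independent parts of variances $1-u$ and $u$. The output $s'+W$ is the sum of $s+W'$ and $s'-s+W''$. Hence

$$\begin{aligned}I(s';s'+W|Q)&\le I(s;s+W'|Q)+\sum_k\log(1+e_k^2/u)\\&\le I(s;s+W|Q)-n\log(1-u)+u^{-1/2}\sum_ke_k.\end{aligned}$$

The roles of $s$ and $s'$ can be exchanged. Letting $n\to\infty$ and then $u\to0$ shows that $h(Y|Q)$ changes by $o(n)$ for each choice of $Q$. The lemma follows. ∎

## APPENDIX II
## PROOF OF LEMMA 3.1

The measure $\mu$ is a mixture of measures having a single atom of mass $\mu_i$ in each cell. Since $\log\det$ is concave, it suffices to treat such a measure.

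Sort the cells into 64 classes according to their two coordinates modulo 8. Each class has $Lq$ cells, whose centers form a translate of the lattice $\frac1q\mathbb Z\times\frac1L\mathbb Z$. Put $j'=j-\frac{q-1}2$ and $l'=l-\frac{L-1}2$. For one class, let $\Phi$ be the square matrix with entries

$$(Lq)^{-1/2}e^{2\pi\mathrm i(j't_i-l'f_i)},$$

where $(t_i,f_i)$ is the atom in cell $i$. Let $\Phi_0$ be the same matrix evaluated at the centers. It is unitary.

The following is the Paley–Wiener perturbation argument (see [14]). Each atom is displaced from its center by at most $1/(16q)$ in $t$ and $1/(16L)$ in $f$. Expand the exponentials in these displacements. The term of order $(m,m')$ is $\Phi_0$ multiplied on both sides by diagonal matrices, and its norm is at most $(\pi/16)^{m+m'}/(m!\,m'!)$. Thus

$$\|\Phi-\Phi_0\|\le e^{\pi/8}-1<\tfrac12,$$

and so $\Phi\Phi^\dagger\succeq I/4$.

The class contributes $\Gamma_c=Lq\,\Phi^\dagger\operatorname{diag}(\mu_i)\Phi$ to $\Gamma_\mu$. Consequently

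$$\log\det(I+64s\Gamma_c)\ge\sum_{i\in c}\log(1+16\,sLq\,\mu_i).$$

Since $\Gamma_\mu$ is the average of the matrices $64\Gamma_c$, concavity gives (9). ∎

## APPENDIX III
## PROOF OF LEMMA 3.2

Let $\epsilon=Lq\sigma\le\Delta/p^2\le1$, and let

$$M=E[HH^\dagger|\widehat H]=\widehat H\widehat H^\dagger+\epsilon I.$$

By (5), its analogue for $\widehat H$, symmetry and Jensen's inequality,

$$E[M]=I,\qquad E[M^2]=(2-2\epsilon+\epsilon^2)I,\qquad E[M^4]\preceq24I. \tag{23}$$

In particular, $E\|HH^\dagger-M\|_F^2\le2\epsilon n$. Define

$$\nu=\sqrt{\Delta\ell},\qquad\Sigma=I+pM,\qquad T=\nu\,\Pi M\Pi.$$

Here $\nu\le p$, because $\Delta\ell\le\rho_*^2\le p^2$.

The projection $\Pi$ is a function of $X$ and takes at most $2^{64Lq}$ values. Conditioning on it therefore lowers $h(Y|\widehat H)$ by at most $Kn\Delta$. As in the duality method [13], bound the remaining entropy by a cross entropy, here with the PCN law of inverse covariance $\Sigma^{-1}+T$. This gives

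$$h(Y|\widehat H)-n\log\pi e\le A_1+A_2+A_3+Kn\Delta, \tag{24}$$

where

$$A_1=E\log\det\Sigma,\qquad A_2=E[Y^\dagger\Sigma^{-1}Y]-n,\qquad A_3=E[Y^\dagger TY-\log\det(I+\Sigma T)].$$

*The first term.* Along the segment from $\Sigma$ to $I+pHH^\dagger$, the second derivative of $\log\det$ is at least $-p^2\|HH^\dagger-M\|_F^2$. The first derivative at $\Sigma$ has mean zero. Hence

$$A_1\le nc_n(p)+p^2\epsilon n\le nc_n(p)+n\Delta. \tag{25}$$

*The second term.* By symmetry, $E[H^\dagger\Sigma^{-1}H]=\beta I$ with $\beta=\frac1nE\operatorname{Tr}(\Sigma^{-1}M)\ge0$. Since $\Sigma^{-1}M\succeq M-pM^2$, (23) gives $\beta\ge1-2p$. Also $E\operatorname{Tr}\Sigma^{-1}=n(1-p\beta)$. Thus

$$A_2=-n\beta(p-\rho')\le-n(1-2p)(p-\rho). \tag{26}$$

*The third term.* Put $v=\Pi HX$. The eigenvalues of $\Sigma T$ are nonnegative, so the inequality $\log(1+x)\ge x-x^2/2$ yields

$$A_3\le\nu E[v^\dagger Mv]-\nu pE\|\Pi M\Pi\|_F^2+\tfrac12E\operatorname{Tr}[(\Sigma T)^2]. \tag{27}$$

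The three expectations are estimated in turn, using the independence of $(X,\Pi)$ and $(\widehat H,H)$.

Given $X$, write $v=\sum_\alpha g_\alpha v_\alpha$ with $v_\alpha=\Pi U_\alpha X$. Then

$$\widehat H^\dagger v=\sum_{\alpha,\alpha'}\overline{\hat g_{\alpha'}}\,g_\alpha U_{\alpha'}^\dagger v_\alpha.$$

The products $\overline{\hat g_{\alpha'}}g_\alpha$ are uncorrelated and have variances at most $\lambda_{\alpha'}\lambda_\alpha$. Their means vanish unless $\alpha'=\alpha$, in which case they lie in $[0,\lambda_\alpha]$. So the total variance of $\widehat H^\dagger v$ and the squared norm of its mean are each at most $\sum_\alpha\lambda_\alpha\|v_\alpha\|^2$. Since $\Pi$ commutes with $U_\alpha^\circ$, (10) gives

$$E[v^\dagger Mv]\le3\sum_\alpha\lambda_\alpha E\|v_\alpha\|^2\le6n(y+\eta). \tag{28}$$

Next, write $M=\sum_\gamma m_\gamma U_\gamma$, where $\gamma=(l,j)$ ranges over $|l|<L$ and $|j|<q$. By symmetry, $E[m_\gamma\bar m_{\gamma'}]=0$ for $\gamma\ne\gamma'$. By (23), $\sum_\gamma E|m_\gamma|^2\le2$. Since $(I-\Pi)U^\circ_\gamma\Pi=0$, (10) gives $E\|(I-\Pi)M\Pi\|_F^2\le2\eta n$. Subtracting this from $E\|M\Pi\|_F^2$,

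$$E\|\Pi M\Pi\|_F^2\ge n\big[(2-2\epsilon)r-2\eta\big]. \tag{29}$$

Finally, $\operatorname{Tr}[(\Sigma T)^2]\le\operatorname{Tr}(\Sigma^2T^2)$ and $T^2\preceq\nu^2\Pi M^2\Pi$. For $k=1,2$, Cauchy–Schwarz and (23) give $E\operatorname{Tr}(M^k\Pi M^2\Pi)\le24rn$. Expanding $\Sigma^2$,

$$E\operatorname{Tr}[(\Sigma T)^2]\le\nu^2rn(2+72p). \tag{30}$$

Each of $\nu\eta$, $\nu p\epsilon$ and $\nu^2p$ is at most $K\Delta$. Substituting (28)–(30) in (27) and using $\nu\le p$ twice,

$$\frac{A_3}n\le6\nu y-(2\nu p-\nu^2)r+K\Delta\le-\nu pw+K\Delta\le-\Delta\ell w+K\Delta.$$

With (24)–(26), this proves (13). ∎

## APPENDIX IV
## PROOF OF LEMMA 3.3

Write $H_k=\phi_k^\dagger g$, where $\phi_k=(e^{-2\pi\mathrm ijk/n})_{0\le j<q}$. Then $\sum_k\phi_k\phi_k^\dagger=nI$. Let $i(k)=\lfloor8qk/n\rfloor$ be the time cell of $k$. Let $m_i$ be the least nonnegative integer such that $|H_k|^2\ge e^{-m_i}$ throughout time cell $i$.

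*Depth of the fades.* A time cell corresponds to an interval of length $1/8$ for the function $\psi(\theta)=\sum_jg_je^{2\pi\mathrm ij\theta/q}$. The first two derivatives of $\psi$ have bounded variance, so $E\sup|\psi'|^2\le K$ on such an interval.

Let $0<s\le1$. If $|\psi|<s$ somewhere in the interval, then either $\sup|\psi'|>s^{-1/2}$, or $|\psi|<2s$ at some point of a grid of spacing $s^{3/2}$. These events have total probability at most $Ks+2s^{-3/2}\cdot4s^2\le K\sqrt s$. Thus $P(m_i>x)\le Ke^{-x/4}$ for integers $x\ge0$, and

$$E[m_i^2]\le K,\qquad\mathrm{Ent}(m)\le Kq. \tag{31}$$

*Definition of $Z$.* Let

$$\Omega=\sum_ke^{m_{i(k)}}\phi_k\phi_k^\dagger\succeq nI.$$

Given $g$, let $N$ be PCN with covariance $\Omega^{-1}$. Set $G=g+N$ and $Z=(m,G)$. By construction,

$$E\sum_ke^{m_{i(k)}}|\phi_k^\dagger N|^2=q. \tag{32}$$

*Cost of $Z$.* Since $E\|G-\hat g\|^2\le2q/n$,

$$I(g;Z|\hat g)\le\mathrm{Ent}(m)+h(G-\hat g)-h(N|g)\le Kq+E\log\det(\Omega/n).$$

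Let $\Omega_i=\frac1n\sum_{k:\,i(k)=i}\phi_k\phi_k^\dagger$. Within a cell, the phase of each entry of $\phi_k$ differs from its value at the center by at most $\pi/8<1/2$. A Taylor expansion with $s$ terms therefore puts all these vectors within squared distance $q4^{-s}$ of one subspace of dimension at most $s$. A cell has at most $n/q$ elements, so the $(s+1)$st largest eigenvalue of $\Omega_i$ is at most $4^{-s}$.

The function $\log\det(I+\cdot)$ is subadditive on positive semidefinite matrices. Hence

$$\log\det(\Omega/n)\le\sum_i\log\det(I+e^{m_i}\Omega_i)\le\sum_i\sum_{s\ge0}\log(1+e^{m_i}4^{-s})\le K\sum_i(1+m_i^2).$$

By (31), $I(g;Z|\hat g)\le Kq$.

*Accuracy of $Z$.* Fix $k$, and put

$$V=|H_k|^2,\qquad\widehat V=\max\big(|\phi_k^\dagger G|^2,\,e^{-m_{i(k)}}\big),\qquad R=\frac{1+s_kV}{1+s_k\widehat V}.$$

The estimate $\widehat V$ is a function of $Z$. Two uses of $\log x\le x-1$ give

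$$E\log(1+s_kE[V|Z])\le E[\log(1+s_k\widehat V)+R-1]\le c(s_k)+E[R+R^{-1}-2].$$

Both $V$ and $\widehat V$ are at least $e^{-m_{i(k)}}$, and $|V^{1/2}-\widehat V^{1/2}|\le|\phi_k^\dagger N|$. Therefore

$$R+R^{-1}-2\le\frac{(V-\widehat V)^2}{V\widehat V}\le4e^{m_{i(k)}}|\phi_k^\dagger N|^2.$$

Summing over $k$ and applying (32) proves (14). ∎

## APPENDIX V
## PROOF OF LEMMA 4.1

For $0\le r<L$, define

$$b_{rj}=\sum_lg_{lj}e^{-2\pi\mathrm ilr/L},\qquad V_{rm}=\sum_jb_{r,j+m}\bar b_{rj}.$$

The $V_{rm}$ are the Fourier coefficients of the squared envelope of the transfer function at frequency $r/L$. Let $V$ collect those with $1\le m\le d=q-1$. The proof shows that $V$ has large entropy and can be estimated accurately from $Y$ alone.

*Entropy of $V$.* The array $b$ is $\sqrt L$ times a unitary image of $g$, so

$$h(b)=\sum_\alpha\log(\pi eL\lambda_\alpha)\ge-Lq\log q-KLq.$$

Each row of $b$ satisfies the hypotheses of Lemma 4.2. Apply the map of that lemma to every row. The combined map is at most $2^{Ld}$-to-one, and its log-Jacobian is the sum of those of the rows. Independence of the rows is not needed.

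Under a smooth map that is at most $N$-to-one, differential entropy changes by at least the mean log-Jacobian minus $\log N$. This device was used for block fading in [12]. The image of $b$ therefore has entropy at least $h(b)-KLq$. Each $V_{r0}$ is nonnegative with mean one, so its entropy is at most $1$. Each phase has entropy at most $\log2\pi$. Removing these coordinates leaves

$$h(V)\ge-Lq\log q-KLq. \tag{33}$$

*Estimation of $V$.* For $1\le m\le d$, let

$$A_{rm}=\sum_{|s|<L}e^{-2\pi\mathrm isr/L}U_{sm}^\dagger,\qquad\widehat V_{rm}=\frac{Y^\dagger A_{rm}Y}{np}.$$

Then $\operatorname{Tr}A_{rm}=0$ and $\|A_{rm}\|_F^2\le2Ln$. Given $H$, the covariance of $Y$ is $\Sigma=I+pHH^\dagger$. The identity

$$U_{l,j+m}U_{l'j}^\dagger=e^{2\pi\mathrm ij(l-l')/n}U_{l-l',m}$$

gives

$$E[\widehat V_{rm}|H]=\sum_{l,l',j}e^{2\pi\mathrm ij(l-l')/n}\,e^{-2\pi\mathrm i(l-l')r/L}\,g_{l,j+m}\bar g_{l'j}.$$

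No indices alias, since $2q\le n$ and $2L\le n$. Without the first exponential, this sum is $V_{rm}$. That exponential differs from one by at most $2\pi\Delta$. For $m\ge1$, the products $g_{l,j+m}\bar g_{l'j}$ are orthogonal. Hence

$$\sum_{m=1}^dE\big|E[\widehat V_{rm}|H]-V_{rm}\big|^2\le(2\pi\Delta)^2. \tag{34}$$

To bound the variance, write $Y=Q\xi$ with $Q=[\sqrt pH,\ I]$ and $\xi=(X/\sqrt p,\,W)$. The entries of $\xi$ are independent, with mean zero, variance one and fourth moment at most $\kappa$. Separating diagonal and off-diagonal terms shows that $\operatorname{Var}(\xi^\dagger A\xi)\le\kappa\|A\|_F^2$ for any fixed matrix $A$. Moreover,

$$\|Q^\dagger A_{rm}Q\|_F^2\le\|\Sigma A_{rm}\|_F\,\|A_{rm}\Sigma\|_F,$$

and $E[\Sigma^2]\preceq2(1+p)^2I$ by (5). Thus

$$E\operatorname{Var}(\widehat V_{rm}|H)\le\frac{4\kappa L(1+p)^2}{np^2}. \tag{35}$$

By (34) and (35), for each $r$,

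$$\sum_{m=1}^dE|\widehat V_{rm}-V_{rm}|^2\le\mathcal E,\qquad\mathcal E=\frac{K\kappa\Delta(1+p)^2}{p^2}.$$

Consequently $h(V|Y)\le Ld\log(\pi e\,\mathcal E/d)$. With (33),

$$I(H;Y)\ge h(V)-h(V|Y)\ge Ld\log(1/\mathcal E)-KLq.$$

Dividing by $n$ and letting $n\to\infty$ gives (21). ∎

## APPENDIX VI
## PROOF OF LEMMA 4.2

Let $P(z)=\sum_jb_jz^j$ and $P^\#(z)=z^d\,\overline{P(1/\bar z)}$. Then

$$P(z)P^\#(z)=\sum_{|m|\le d}V_mz^{d+m},\qquad V_{-m}=\overline{V_m}.$$

The zeros of this product form $d$ pairs $\{z_i,1/\bar z_i\}$, and $P$ has one zero from each pair. Once these are chosen, $V_0$ and $\arg b_0$ determine $P$. So there are at most $2^d$ preimages.

*The Jacobian.* Use $b_j$ and $\bar b_j$ as coordinates in the domain. In the range, use $V_{-d},\dots,V_d$ and $2\mathrm i\arg b_0$. Both changes of coordinates have determinant of modulus $2^q$. Thus $\mathcal J$ is the modulus of the determinant of

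$$(u,v)\mapsto\big(uP^\#+Pv,\ \Lambda(u,v)\big),\qquad\Lambda(u,v)=u_0/b_0-v_d/\bar b_0,$$

where $u$ and $v$ are polynomials of degree at most $d$.

As a function of the linear form $\Lambda$, this determinant is linear, and it vanishes whenever $\Lambda(P,-P^\#)=0$. It is therefore a fixed multiple of $\Lambda(P,-P^\#)$. For the form $(u,v)\mapsto v_d$, which takes the value $-\bar b_0$ at $(P,-P^\#)$, the determinant reduces to $\pm\bar b_0$ times the Sylvester resultant of $P$ and $P^\#$. The form $\Lambda$ above takes the value $2$. Hence

$$\mathcal J=2|\operatorname{Res}(P,P^\#)|=2|b_d|^d\prod_{i=1}^d|z_i|^d\,|P(1/\bar z_i)|.$$

Put $s_i=\log|z_i|$ and $s^-=\max(-s,0)$. Jensen's formula turns this into

$$\log\frac{\mathcal J}2=d\int_0^1\log|P(e^{2\pi\mathrm i\theta})|\,d\theta+\sum_i\log\big(e^{-ds_i^-}|P(1/\bar z_i)|\big). \tag{36}$$

On the unit circle, $P$ is PCN with unit variance. So the first term has mean at least $-Kq$.

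*Values at the reflected zeros.* Let $k(s)=\sum_j\lambda_je^{2js}$. For $|z|=e^s$, the variables $P(z)$ and $P(1/\bar z)$ have variances $k(s)$ and $k(-s)$, and covariance one. Given $P(z)=0$, the variable $P(1/\bar z)$ is thus PCN with variance

$$\tau(s)=k(-s)\Big(1-\frac1{k(s)k(-s)}\Big).$$

Let $\zeta(z)=P(1/\bar z)/\sqrt{\tau(s)}$ for $s\ne0$. The Kac–Rice formula [16] states that, for a nonnegative weight $f$,

$$E\sum_if(z_i,P)=\int_{\mathbb C}E\big[|P'(z)|^2f(z,P)\,\big|\,P(z)=0\big]\frac{dA(z)}{\pi k(\log|z|)},$$

where $dA$ is area measure. In the present case it is just the change of variable $b_0=-\sum_{j\ge1}b_jz^j$.

Take $f=\big|\log|\zeta(z)|\big|$. Under the conditioning, $P'(z)$ is PCN and $\zeta(z)$ is PCN with unit variance. By Cauchy–Schwarz, the integrand is at most $K$ times the integrand for $f=1$. Therefore

$$E\sum_i\big|\log|\zeta(z_i)|\big|\le Kd. \tag{37}$$

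It remains to bound $\tau$ from below. Put $x=q|s|$. Since $\lambda_j\ge a/(2q)$,

$$e^{-2ds^-}k(-s)\ge\frac a{2q}\sum_{j=0}^de^{-2j|s|}\ge\frac a2\cdot\frac{1-e^{-2x}}{2x}\ge\frac a{2(1+2x)}. \tag{38}$$

Also,

$$k(s)k(-s)=\sum_{j,j'}\lambda_j\lambda_{j'}\cosh\big(2(j-j')s\big)\ge1+\frac{a^2s^2(q^2-1)}{12}\ge1+\frac{a^2x^2}{16}.$$

With $x_i=q|s_i|$, these two bounds, (36) and (37) give

$$E\log\mathcal J\ge-Kq-\frac12E\sum_i\Big[\log(1+2x_i)+\log\Big(1+\frac{16}{a^2x_i^2}\Big)\Big]. \tag{39}$$

*Location of the zeros.* Taking expectations in Jensen's formula on the circle $|z|=e^s$ and differentiating gives

$$E\,\#\{i:s_i<s\}=\tfrac12(\log k)'(s).$$

The second derivative of $\log k$ is four times the variance of a distribution on $\{0,\dots,d\}$, so it is at most $d^2$. Thus

$$E\,\#\{i:x_i<t\}\le qt. \tag{40}$$

Since $\log k$ is convex and vanishes at zero, (38) gives

$$(\log k)'(-t/q)\le\frac qt\log\frac{2(1+2t)}a.$$

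The same argument applies to the polynomial with its coefficients reversed. Hence

$$E\,\#\{i:x_i>t\}\le q\min\Big(1,\ \frac1t\log\frac{2(1+2t)}a\Big). \tag{41}$$

Integrating (41) against $2/(1+2t)$ bounds the mean of the first sum in (39) by $Kq$. Integrating (40) against $32/\big(t(a^2t^2+16)\big)$ does the same for the second. Therefore $E\log\mathcal J\ge-Kq$. ∎
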